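\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\D{{\mathcal D}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\mult}{mult}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The test curve criterion]{The test curve criterion for Lipschitz normal embedding: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex analytic germ is Lipschitz normally embedded (LNE) when distances measured inside it are comparable to distances in the ambient space. Neumann, Pedersen and Pichon stated a necessary and sufficient condition for a normal surface germ to be LNE, in terms of lifts of plane curves by generic projections. We give a short proof that their condition is necessary, that it is sufficient for surfaces in $\C^3$, and that it is sufficient in general once finitely many further curves are tested for each projection. Such an addition is unavoidable: an explicit normal surface in $\C^4$ satisfies the original condition and is not LNE.
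\end{abstract}

\maketitle

\section{Introduction}

Two distances can be put on a complex analytic germ $(X,0)\subset(\C^n,0)$. The \emph{outer distance} is $d_o(p,p')=\norm{p-p'}$. The \emph{inner distance} $d_i(p,p')$ is the infimum of the lengths of the paths in $X$ from $p$ to $p'$. Clearly $d_o\le d_i$.

\begin{definition}
The germ is \emph{Lipschitz normally embedded} (LNE) if $d_i\le Md_o$ near $0$ for some constant $M$.
\end{definition}

The notion is due to Birbrair and Mostowski \cite{BM}; see \cite{FP} for a survey. Birbrair and Mendes \cite{BMe} showed that it can be checked on pairs of real arcs. For normal surfaces, Neumann, Pedersen and Pichon \cite[Theorem 3.8]{NPP} stated a much more economical \emph{test curve criterion}. It has been applied to minimal \cite{NPP2} and to superisolated \cite{MP} singularities, and a refinement is announced in \cite[\S2.1]{FP}. The only proof known to us is the original one, which goes through the geometric decomposition of \cite{BNP} and several successive reductions of the set of arcs.

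Our purpose is to give a short proof. However, \emph{the criterion cannot be proved as stated, because its ``if'' direction is false}. The normalization of $y^4+z^4+x^3yz=0$ is a counterexample (Section \ref{sec:example}). Theorem \ref{thm:main} gives the ``only if'' direction in general, the whole criterion in $\C^3$, and a corrected criterion in every embedding dimension. The case of $\C^3$ covers the application in \cite{MP}. We have not checked the additional condition for the singularities of \cite{NPP2}; the counterexample is not among them.

The proof has two main ingredients, both from the theory of one complex variable. First, the diameter of a connected complex curve is at most the length of its boundary. This reduces inner distances to the connectedness of preimages of discs (Section \ref{sec:inner}), and replaces the geometric decomposition and its graphs. Second, a bounded holomorphic function on a long annulus is almost constant away from the boundary (Lemma \ref{lem:string}).

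Several ideas are borrowed. Comparing points of one fibre of a projection, moving such pairs, and using the Gauss map along strings come from \cite{NPP}. Lemma \ref{lem:gauss} is a form of the polar wedge estimates of \cite[\S3]{BNP}, and our discs are those of L\^e's carrousel as used there. Differentiating with respect to the projection (Lemma \ref{lem:free}) is the device behind Teissier's lemme-cl\'e \cite{T}. Curve selection is used as in \cite{BMe}. We use no result proved in \cite{NPP}.

\section{Generic projections}

From now on $(X,0)\subset(\C^n,0)$ is a normal surface germ. We assume it singular, the smooth case being trivial. We write $f\asymp g$ when $f=O(g)$ and $g=O(f)$.

For an $(n-2)$-plane $\D$, let $\ell_\D\colon X\to\C^2$ be the linear projection along $\D$. Its \emph{polar curve} $\Pi_\D$ is the closure of its critical locus in $X\smallsetminus\{0\}$. As in \cite{NPP}, the projection is \emph{generic} if $\D$ lies in a dense open subset $\Omega$ of the Grassmannian provided by Teissier's theory. We use the following standard properties of $\D\in\Omega$ (\cite[pp.~352--354 and V.1.2.2]{T}; see also \cite[\S3]{BNP}).
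\begin{itemize}
\item[(G1)] $\D$ meets the tangent cone of $X$ only at $0$. So $\ell_\D$ is finite and $\norm{\ell_\D(p)}\asymp\norm p$ on $X$.
\item[(G2)] The map $\Pi_\D\to\ell_\D(\Pi_\D)$ is bilipschitz for the outer distance.
\item[(G3)] The plane curves $\ell_\D(\Pi_{\D'})$, for $\D'$ near $\D$, form an equisingular family.
\end{itemize}

\section{Statement of the theorem}

Fix a generic projection $\ell=\ell_\D$, with polar curve $\Pi$ and discriminant $\Delta=\ell(\Pi)$. A star denotes a strict transform. Blow up $0\in\C^2$, and then the base points of the family $(\ell(\Pi_{\D'}))_{\D'\in\Omega}$ until none is left. The exceptional curves meeting $\Delta^*$ are the \emph{$\Delta$-curves}. Finally blow up each point common to two $\Delta$-curves. Let $Z\to\C^2$ be the result, $C=\bigcup C_j$ its exceptional divisor, and $T$ the dual tree, rooted at the vertex $(1)$ of the first blow-up.

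\begin{definition}
The \emph{main nodes} of $T$ are the root, the vertices of $\Delta$-curves (\emph{$\Delta$-nodes}), and the vertices of valency at least $3$. Whenever the path between two $\Delta$-nodes has no main node in its interior, one interior vertex is chosen as a \emph{separation node}. A \emph{node} is a main node or a separation node.

A \emph{test curve at $(j)$} is an irreducible germ $\gamma\subset\C^2$ such that $\gamma^*$ is a curvette of $C_j$ missing $\Delta^*$. Here a curvette is a smooth germ transverse to $C_j$ at a smooth point of $C$. The test curve is \emph{nodal} if $(j)$ is a node.
\end{definition}

Let $\widetilde X$ be the normalization of the pull-back of $X$ to $Z$, and $f\colon\widetilde X\to Z$ the induced map, which is finite and open. Let $X'$ be the minimal good resolution of $X$ dominating $\widetilde X$, and $G$ its dual graph. The \emph{$\mathcal L$-nodes} of $G$ are the curves which survive in the blow-up of the maximal ideal; by (G1) they are those mapping onto $C_1$. The \emph{$\mathcal P$-nodes} are the curves which survive in the Nash modification, that is, on which the limit tangent plane is not constant.

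\begin{definition}\label{def:principal}
Let $\gamma$ be a test curve. A component of $\ell^{-1}(\gamma)$ is \emph{principal} if its strict transform in $X'$ meets a curve lying on a simple path of $G$, possibly of length zero, whose ends are $\mathcal L$- or $\mathcal P$-nodes.
\end{definition}

\begin{remark}\label{rk:literal}
Definition 3.6 of \cite{NPP} is worded on a smaller resolution. Read literally, it also admits components which meet a side branch of $G$ and become curvettes when that branch is blown down. These are not counted as principal in \cite[Lemma 11.4 and Example 11.5]{NPP}, and we follow that usage. Counting them would only add hypotheses to the ``if'' direction and would not affect the counterexample. For the ``only if'' direction see Remark \ref{rk:last}.
\end{remark}

For distinct irreducible curve germs $\gamma_1,\gamma_2\subset X$, intersect both with the sphere of radius $\epsilon$. The outer and inner distances between the resulting sets are $\asymp\epsilon^{q_{out}}$ and $\asymp\epsilon^{q_{inn}}$. This defines the \emph{contact exponents} $1\le q_{inn}\le q_{out}$.

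The next definition is the only addition to the setting of \cite{NPP}.

\begin{definition}
An \emph{exit point} is a point $C_j\cap C_k$, where $(j)$ is a main node and $(k)$ is a neighbour farther from the root. For each exit point choose, arbitrarily, one irreducible germ in $\C^2$ whose strict transform passes through it. These finitely many germs are the \emph{exit curves} of $\ell$.
\end{definition}

\begin{theorem}\label{thm:main}
A normal surface germ $(X,0)\subset(\C^n,0)$ is LNE if and only if every generic projection $\ell$ satisfies the following conditions.
\begin{itemize}
\item[$(1^*)$] For each nodal test curve $\gamma$, each principal component $\widehat\gamma$ of $\ell^{-1}(\gamma)$ has $\mult\widehat\gamma=\mult\gamma$.
\item[$(2^*)$] For each nodal test curve $\gamma$, any two distinct principal components of $\ell^{-1}(\gamma)$ have $q_{inn}=q_{out}$.
\item[$(3^*)$] For each exit curve $\gamma$, one has $d_i(p,p')=O(d_o(p,p'))$ for the pairs with $\ell(p)=\ell(p')\in\gamma$.
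\end{itemize}
If $n=3$, condition $(3^*)$ can be omitted.
\end{theorem}

Theorem 3.8 of \cite{NPP} asserts that $(3^*)$ can be omitted for all $n$.

\section{A surface for which $(3^*)$ is needed}\label{sec:example}

\begin{proposition}
The surface $X\subset\C^4$ defined by
\[zw=y^3,\qquad y(w+x^3)=-z^3,\qquad w(w+x^3)=-y^2z^2\]
is normal and is not LNE at $0$. For every generic projection $\ell$ and every nodal test curve $\gamma$, the equalities in $(1^*)$ and $(2^*)$ hold for all components of $\ell^{-1}(\gamma)$, principal or not.
\end{proposition}

\begin{proof}
\emph{Normality.} The equations are the maximal minors of
\[\begin{pmatrix}y&w&-z^2\\ z&y^2&w+x^3\end{pmatrix}.\]
Where $(y,z)\ne0$, forgetting $w$ identifies $X$ with $y^4+z^4+x^3yz=0$, which is smooth there. Where $y=z=0$ and $x\neq0$, either $w=0$ or $w=-x^3$, and the differentials of the equations span $dy,dw$ or $dz,\,dw+3x^2dx$ respectively. So $X$ is determinantal of codimension $2$, hence Cohen--Macaulay, and its singularity is isolated. Thus it is normal.

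\emph{Failure of LNE.} For small $t>0$, the points $(t,0,0,0)$ and $(t,0,0,-t^3)$ are at outer distance $t^3$. Any path between them in $X$ has a point where $|w|=|w+x^3|$. There $|w|\ge|x|^3/2$, so $|yz|\ge|x|^3/2$ by the third equation. Hence $|x|\le t/2$ or $\max(|y|,|z|)\ge t^{3/2}/4$. The inner distance is therefore at least $t^{3/2}/4$.

\emph{The tree $T$.} The tangent cone consists of the four planes $w=y^4+z^4=0$. By (G1), after a linear change in $\C^2$ a generic projection has the form
\[\ell=(\xi,\eta)=\bigl(x+l(y,z,w),\ h(y,z)+\nu w\bigr),\]
with $l,h$ linear and $h$ not dividing $y^4+z^4$. It has degree $4$. The smooth curve $\Gamma=X\cap\{x=1\}$ is the normalization of the quartic $y^4+z^4+yz=0$. The only singularity of this quartic, including at infinity, is an ordinary double point at the origin. So $\Gamma$ is connected.

The surface is invariant under $(x,y,z,w)\mapsto(s^2x,s^3y,s^3z,s^6w)$. After this rescaling, the function $\eta/s^3$ on the slice $\xi=s^2$ becomes, where it is bounded, a holomorphic deformation with parameter $s$ of the four-sheeted map $h\colon\Gamma\to\C$. Where $|x|^3=o(|y|^2+|z|^2)$, the tangent planes of $X$ approach the four planes above, which are transverse to $\ker\ell$. Hence the branches of $\Pi$ are asymptotic to the orbits of the critical points of $h|_\Gamma$, and each critical point occurs.

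The same holds for another generic $\D'$, with linear form $h'$. So the branches of $\ell(\Pi_{\D'})$ are
\[\eta=h(\zeta)\,\xi^{3/2}+\text{higher terms},\qquad \zeta\text{ a critical point of }h'|_\Gamma.\]
For general $h'$ these $\zeta$ avoid any given finite subset of $\Gamma$. The base points are therefore removed by exactly the three blow-ups which resolve a cusp, and $T$ is the chain $(1)-(3)-(2)$, numbered in order of creation. By (G3) the branches of $\Delta$ also have characteristic exponent $3/2$. Thus $C_3$ is the only $\Delta$-curve, and the nodes are $(1)$ and $(3)$.

\emph{The test curves.} A test curve at $(1)$ is smooth and not tangent to $\eta=0$. It has four smooth lifts, with distinct tangents lying in the four planes. Any two have $q_{out}=1$, hence $q_{inn}=1$.

A test curve at $(3)$ is $\xi=s^2$, $\eta=s^3c(s)$, where $c(0)$ is a nonzero regular value of $h|_\Gamma$. By the implicit function theorem, each of the four points $\zeta\in\Gamma$ with $h(\zeta)=c(0)$ gives a lift which is holomorphic in $s$. So there are four components, each of multiplicity $2$. Since $c(0)\ne0$, the $(y,z)$-coordinates of two such points are neither equal nor opposite, so $q_{out}=3/2$. A path in $\Gamma$ between them deforms to a path of length $O(|s|^3)$ between the lifts. So $q_{inn}\ge3/2$, and equality follows.
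\end{proof}

The failure occurs at the double point of the quartic. It lies over the exit point $C_3\cap C_2$, which no nodal test curve reaches. The step of \cite{NPP} that breaks down is Lemma 11.6, where two pieces of a slice are concluded to be far apart because their boundaries are.

\section{Plane curves and tangent planes}

We return to an arbitrary $X$ with a generic projection $\ell=\ell_\D$.

\subsection{Puiseux series and the tree $T$}
Choose linear coordinates $(x,y)$ on $\C^2$ so that $\{x=0\}^*$ meets $C$ at a smooth point $e_1\in C_1$, and so that $\{x=0\}$ is not tangent to $\Delta$ or to the curves under discussion. Put $x=s^N$, with $N$ as divisible as needed. Estimates refer to $s\to0$ in $\C^*$.

A \emph{series} is a convergent $\phi(s)=O(x)$; it parametrizes an irreducible curve $(x,\phi)$. A \emph{$\Delta$-series} is one which parametrizes a branch of $\Delta$. An \emph{arc} is a holomorphic germ $a(s)$ in $X$ with $\ell(a)=(x,\phi)$ for a series $\phi$. We then call $a$ a \emph{lift} of $\phi$ and write $\ell a=\phi$. The order in $x$ is denoted by $v$, and \emph{conjugation} is the substitution $s\mapsto\omega s$ with $\omega^N=1$. The \emph{centre} of $\phi$ is the point where the strict transform of its curve meets $C$. We call $\phi$ \emph{free} if its centre is not on $\Delta^*$.

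For $(j)\ne(1)$, let $e_j$ be the point where $C_j$ meets its neighbour towards the root. Let $r_j\colon C\to C_j$ collapse each connected component of $\overline{C\smallsetminus C_j}$ to its point of attachment. A series \emph{points to} the image of its centre under $r_j$, and \emph{reaches} $(j)$ if this image is not $e_j$.

We use the classical dictionary between blow-ups and Puiseux expansions (see \cite{W} and \cite[Chapters 4 and 6]{FJ}). Each vertex has a rational \emph{rate} $q_j$. The rates increase strictly away from the root, $q_1=1$, and the following hold.
\begin{itemize}
\item[(D1)] Let $\phi$ point to $c\in C_j\smallsetminus\{e_j\}$. If points $(x,y)$ converge in $Z$ to $p\in C$, then $\min|y-\phi|/|x|^{q_j}$, the minimum being over the conjugates of $\phi$, has a limit. The limit is $0$ if $r_j(p)=c$, it is $\infty$ if $r_j(p)=e_j$, and it is finite and nonzero otherwise. In particular, if $\psi$ has centre $p$, the maximum of $v(\phi-\psi)$ over conjugates is $>q_j$, $<q_j$ or $=q_j$ in these three cases.
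\item[(D2)] If $\gamma$ is a test curve at $(j)$, then $q_j\mult\gamma\in\Z$. Each characteristic exponent of $\gamma$ below $q_j$ is the rate of a vertex of valency at least $3$ on the path from the root to $(j)$.
\end{itemize}

\subsection{The Gauss map}
For $p\in X\smallsetminus\{0\}$, let $K(p)\in(0,\infty]$ be the norm of the inverse of $\ell|_{T_pX}$.

\begin{lemma}\label{lem:gauss}
The Gauss map $p\mapsto T_pX$ extends holomorphically to $\widetilde X$. The resulting continuous extension of $K$ is infinite exactly on $\Pi^*$. Moreover $\Delta^*$ contains no double point of $C$.
\end{lemma}

\begin{proof}
At a point of indeterminacy on the normal surface $\widetilde X$, the limit planes would fill a curve in the Grassmannian. This curve meets the ample divisor of planes not transverse to $\D'$, so the point would lie on the general $\Pi_{\D'}^*$ (compare \cite[III.1.2]{S}). Its image in $Z$ would be a base point, and there are none.

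An equisingular family of plane curves is equimultiple along its singular section, and its reduced total transform under the blow-up of that section is again equisingular \cite{Za}. Apply this to (G3) at the successive base points. It shows that $\ell(\Pi_{\D'})^*\to\Delta^*$ in $Z$ as $\D'\to\D$. It also shows that a double point of the exceptional divisor lying on $\Delta^*$ would lie on all these curves, and so be a base point. This proves the last assertion.

The set $\{K=\infty\}$ is the zero set of the Pl\"ucker coordinate defined by $\D$. It consists of $\Pi^*$ and possibly exceptional curves. For general $\D'$ the corresponding zero set is just $\Pi_{\D'}^*$. If an exceptional curve $E$ occurred for $\D$, Hurwitz's theorem would put $E$ in the limit of the $\Pi^*_{\D'}$ as $\D'\to\D$. Then $f(E)\subset\Delta^*$, which is absurd since $f(E)$ is a component of $C$.
\end{proof}

Thus the centre of a $\Delta$-series $\alpha$ lies on a single component of $C$, whose rate we denote by $q_\alpha$. By (D1),
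\begin{equation}\label{eq:free}
\phi\text{ is free}\iff v(\phi-\alpha)\le q_\alpha\text{ for every $\Delta$-series }\alpha.
\end{equation}
We also record a consequence for test curves.
\begin{itemize}
\item[(D3)] Let $\chi$ be a series of a test curve at $(j)$, and $\alpha$ a $\Delta$-series. Then $v(\chi-\alpha)$ equals $q_j$ or the rate of a main node on the path from the root to $(j)$.
\end{itemize}
Indeed, if this order is maximal among conjugates, then by (D1) it is the rate of the last vertex common to the paths from the root to the two centres. Otherwise it is a characteristic exponent of $\chi$ below $q_j$, and (D2) applies.

\begin{lemma}\label{lem:free}
For each nonconstant holomorphic germ $a\colon(\C,0)\to(X,0)$, there is a generic projection $\ell$ such that $\ell(a)^*$ misses $\Delta^*$.
\end{lemma}

\begin{proof}
Write $p=(p',p'')\in\C^2\times\C^{n-2}$, in such a way that $\ell_\lambda(p)=p'+\lambda p''$ is generic for all small matrices $\lambda$. The solutions $b\in X$ of
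\[\ell_\lambda(b-a(t))=0\]
form a finite branched cover of $(\lambda,t)$-space. Near $(\lambda_0,0)$, with $\lambda_0$ general, it is branched at most along $t=0$. After replacing $t$ by a root, the solutions are holomorphic maps $b(\lambda,t)$. Moving $\lambda_0$ slightly, we may assume that each $b\neq a$ satisfies $b-a=t^ec(\lambda,t)$ with $c(\lambda_0,0)\ne0$.

The derivative $\partial_\mu b\in T_bX$ in the direction of a matrix $\mu$ then satisfies, at $\lambda_0$,
\[\norm{\partial_\mu b}=O(\norm\mu\,\norm{b-a}),\qquad \ell_{\lambda_0}(\partial_\mu b)=-\mu\,(b-a)''.\]
Since $b-a\in\ker\ell_{\lambda_0}$, we have $\norm{(b-a)''}\asymp\norm{b-a}$. So every unit vector of $\C^2$ is the image of a tangent vector at $b$ of bounded length, that is, $K(b)$ is bounded. So is $K(a)$, since for general $\lambda_0$ the kernel is transverse to $\lim T_{a(t)}X$.

Thus $K$ is bounded on the whole fibre over $\ell(a(t))$, for $\ell=\ell_{\lambda_0}$. If $\ell(a(t))$ tended to a point of $\Delta^*=f(\Pi^*)$, then by openness of $f$ some lifts would tend to a point of $\Pi^*$, where $K=\infty$.
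\end{proof}

\section{Inner contacts between arcs}\label{sec:inner}

We use the pancake decomposition \cite{K,P,KO}: a compact subanalytic set is a finite union of compact subanalytic LNE sets, and its inner distance is bilipschitz equivalent to a subanalytic distance. Two points of a connected set $A\subset X$ are joined by a chain of points of $A$, with consecutive points in a common piece and no piece used twice. Hence
\begin{equation}\label{eq:diam}
\operatorname{diam}_{d_i}A=O(\operatorname{diam}_{d_o}A)\quad\text{uniformly for connected }A\subset X.
\end{equation}
Also $d_i(p,0)=O(\norm p)$, since the pieces which come close to $0$ contain it.

\begin{lemma}\label{lem:disc}
Let $\phi$ be free and $\kappa>0$. There is a constant $M$ such that the following holds for small $s$. Let $D=\{x\}\times\{|y-\phi(s)|\le r\}$, with $r\le|x|/\kappa$, and suppose that the values $\alpha(s)$ of all $\Delta$-series are at distance at least $\kappa r$ from $\partial D$. Then each connected component of $\ell^{-1}(D)$ has $d_i$-diameter at most $Mr$.
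\end{lemma}

\begin{proof}
On $\partial D$ we have $|\phi-\alpha|\le(1+1/\kappa)|y-\alpha|$. By \eqref{eq:free}, $|y-\alpha|/|x|^{q_\alpha}$ is bounded below. So by (D1) the circles $\partial D$ do not accumulate on $\Delta^*$, and $K$ is bounded over them by Lemma \ref{lem:gauss}. The boundary $\partial A$ of a component $A$ therefore has length $O(r)$.

Let $h$ be a linear form of norm $1$ on $\C^n$. Every value of $\operatorname{Re}h$ on $A$ is taken on $\partial A$. Indeed, maximize $\operatorname{Im}h$ on the level set. If the maximum is at an interior point, the open mapping theorem makes $h$ constant on an irreducible component through that point, and this component meets $\partial A$. So the interval $\operatorname{Re}h(A)=\operatorname{Re}h(\partial A)$ has length $O(r)$. This bounds the outer diameter of $A$, and \eqref{eq:diam} concludes.
\end{proof}

For a series $\phi$ and a rational $q>1$, put
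\[D_s(\phi,q)=\{x\}\times\{|y-\phi(s)|\le R|x|^q\},\]
with $R$ large and then $s$ small. This disc contains, well inside it, the values of the $\Delta$-series with $v(\phi-\alpha)\ge q$, and the others are far outside. These values are pairwise distinct. So the branched covers $\ell^{-1}(D_s)\to D_s$ are topologically locally trivial in $s$ and $R$. Note also that enlarging a disc without crossing $\Delta$ does not change the set of components of its preimage.

For arcs $a,b$, write $a\sim_qb$ if $v(\ell a-\ell b)\ge q$ and $a(s),b(s)$ lie in one component of $\ell^{-1}(D_s(\ell a,q))$. By the above, this is an equivalence relation which does not depend on $s$ or $R$. It becomes finer as $q$ increases.

\begin{lemma}\label{lem:sim}
Let $a$ be a lift of a free series $\phi$, let $b$ be an arc, and let $q>1$.
\begin{enumerate}
\item If $a\sim_qb$, then $d_i(a,b)=O(|x|^q)$. In particular $v(a-b)\ge q$.
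\item If $a\not\sim_qb$, then $d_i(a,b)/|x|^q\to\infty$.
\item If $v(\ell b-\phi)\ge q$, then $b\sim_qb'$ for some lift $b'$ of $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Lemma \ref{lem:disc}. For (2), suppose that for arbitrarily small $s_0$ a path of length $O(|x|^q)$ joins $a(s_0)$ to $b(s_0)$. Then $v(a-b)\ge q$. Since $q>1$ and $d\phi/dx$ is bounded, the path stays over the discs $D_s(\phi,q)$, for $R$ large and $s$ in a small disc around $s_0$. There the family of covers is trivial, so $a\sim_qb$. Part (3) holds because each component maps onto the disc.
\end{proof}

On the lifts of a free $\phi$, the relation $\sim_q$ depends only on the set of $\Delta$-series with $v(\phi-\alpha)\ge q$. It is equality when this set is empty. So for distinct lifts $a,b$ the \emph{inner contact}
\[\iota(a,b)=\max\bigl(\{1\}\cup\{q>1: a\sim_qb\}\bigr)\]
exists, and it equals $1$ or $v(\phi-\alpha)$ for some $\Delta$-series $\alpha$.

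\begin{definition}
A \emph{bad pair} over a free series $\phi$ is a pair of distinct lifts $a,b$ of $\phi$ with $v(a-b)>\iota(a,b)$.
\end{definition}

Along a bad pair $d_i/d_o\to\infty$, by Lemma \ref{lem:sim}(2). There is a converse.

\begin{proposition}\label{prop:bad}
If $(X,0)$ is not LNE, some generic projection has a bad pair.
\end{proposition}

\begin{proof}
Apply curve selection with a subanalytic distance equivalent to $d_i$. It gives real analytic germs $a_0(t),b_0(t)$ in $(X,0)$ with $d_o(a_0,b_0)/d_i(a_0,b_0)\to0$ as $t\to0^+$. Since $d_i(a_0,b_0)=O(\norm{a_0}+\norm{b_0})$, they have the same leading term. Extend them to complex $t$, and choose $\ell$ for $a_0$ by Lemma \ref{lem:free}.

Write $x(a_0(t))=s^N$ and $x(b_0(t))=s'^N$, with $s'/s\to1$. This defines arcs $a,b$ with $a_0(t)=a(s)$ and $b_0(t)=b(s')$. Moving along $b$ from $s'$ to $s$ takes length $O(|s^N-s'^N|)=O(d_o(a_0,b_0))$. So $d_o/d_i$ still tends to $0$ on $a(s),b(s)$ as $t\to0^+$.

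Put $q=v(a-b)>1$. The series $\ell a$ is free, so $a\not\sim_qb$ by Lemma \ref{lem:sim}(1). By (3) and (1) of that lemma, $\ell a$ has a lift $b'\sim_qb$ with $v(b-b')\ge q$. Then $v(a-b')\ge q>\iota(a,b')$.
\end{proof}

\section{Principal components}

In this section $\gamma$ is a test curve at $(j)$, with series $\phi$. A lift of $\phi$ is called principal if the component of $\ell^{-1}(\gamma)$ containing it is. If $(j)$ is the root, every component meets an $\mathcal L$-node and is principal.

\begin{lemma}\label{lem:principal}
If $(j)$ is not the root, a lift $a$ of $\phi$ is principal if and only if $a\sim_{q_j}\pi$ for some arc $\pi$ in $\Pi$.
\end{lemma}

\begin{proof}
Let $B=r_j^{-1}(C_j\smallsetminus\{e_j\})$. Let $\Sigma$ be the connected component of the preimage of $B$ in $X'$ to which $a$ tends, and $E$ the curve of $\Sigma$ to which it tends.

Recentre the discs $D_s(\phi,q_j)$ at the truncation of $\phi$ below $x^{q_j}$. This does not affect $\sim_{q_j}$, and conjugate discs now coincide or are disjoint. Their union $H$ is a disc bundle over a punctured disc. By (D1), $H$ is a neighbourhood in $Z$ of $B$ minus a small disc around $e_j$, with $C$ removed. So $\Sigma$ corresponds to the component $\widehat H$ of $\ell^{-1}(H)$ containing $a$. Distinct edges of $G$ leaving $\Sigma$ lie over $e_j$, and give distinct components of the part of $\widehat H$ over the boundary circles.

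Monodromy permutes the components of a slice $\widehat H\cap\{x=\text{const}\}$ transitively and preserves $\Pi$. So the condition of the lemma says that $\widehat H$ meets $\Pi$, or equivalently that $\Sigma$ meets $\Pi^*$.

Suppose it does. By Lemma \ref{lem:gauss}, $K$ is not constant on an exceptional curve of $\widetilde X$ meeting $\Pi^*$. So $\Sigma$ contains a $\mathcal P$-node; join it to $E$ by a simple path in $\Sigma$. Since $f$ is finite and open, the path from $(j)$ to the root lifts to a path from $E$ to an $\mathcal L$-node with no other vertex in $\Sigma$. The two paths together show that $a$ is principal.

Suppose it does not. Then the Gauss map sends the compact curves of $\overline\Sigma$ into the affine space of planes transverse to $\D$, so it is constant on them. Thus $\Sigma$ contains no $\mathcal P$-node, and it contains no $\mathcal L$-node either. Moreover $\widehat H\to H$ is unramified. So $\widehat H$ is a connected disc bundle, and its bundle of boundary circles is connected. Only one edge leaves $\Sigma$, so no simple path between $\mathcal L$- or $\mathcal P$-nodes enters it.
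\end{proof}

By (G1), $\mult\widehat\gamma/\mult\gamma$ is the degree of $\widehat\gamma\to\gamma$. So $(1^*)$ says that distinct principal lifts of $\phi$ lie in distinct components.

\begin{lemma}\label{lem:test}
If the equalities in $(1^*)$ and $(2^*)$ hold for $\gamma$, no bad pair over $\phi$ has inner contact $q_j$.
\end{lemma}

\begin{proof}
Let $a\ne b$ be lifts with $\iota(a,b)=q_j$. They are principal. This is clear at the root. Elsewhere their common component over $D_s(\phi,q_j)$ has degree at least $2$, so it is ramified, and Lemma \ref{lem:principal} applies. By $(1^*)$ they lie in distinct components $\gamma_a,\gamma_b$.

Take a small bidisc $U\subset Z$ whose axes are $C_j$ and $\gamma^*$. The set $U\smallsetminus C$ misses $\Delta$ and deformation retracts onto $\gamma\smallsetminus\{0\}$. So $\gamma_a$ and $\gamma_b$ lie in different components of its preimage. By (D1), a path of length $o(\epsilon^{q_j})$ starting on $\gamma_a$ at distance $\epsilon$ from $0$ stays in that preimage. Hence $q_{inn}(\gamma_a,\gamma_b)\le q_j$. By $(2^*)$,
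\[v(a-b)\le q_{out}(\gamma_a,\gamma_b)=q_{inn}(\gamma_a,\gamma_b)\le q_j.\qedhere\]
\end{proof}

\section{Moving a bad pair}\label{sec:move}

Let $a,b$ be a bad pair over $\phi$, and $q=\iota(a,b)$. We say that the pair \emph{sits at} $(j)$ if $q=q_j$ and $\phi$ reaches $(j)$.

\begin{lemma}\label{lem:vertex}
Suppose that the pair sits at $(j)$ and that $\phi$ points to $c\in C_j$. Then $c\notin\Delta^*$, and every irreducible curve whose strict transform passes through $c$ carries a bad pair sitting at $(j)$.
\end{lemma}

\begin{proof}
The point $c$ is the centre of $\phi$ or a double point of $C$, so it is not on $\Delta^*$. By (D1) the curve has a series $\psi$, which is free, with $v(\psi-\phi)>q$. Put $q'=\min(v(\psi-\phi),v(a-b))>q$. Lemma \ref{lem:sim} gives lifts $a'\sim_{q'}a$ and $b'\sim_{q'}b$ of $\psi$. They satisfy $\iota(a',b')=q$ and $v(a'-b')\ge q'$.
\end{proof}

Suppose now that the pair sits at no main node. Then $1<q=v(\phi-\alpha)\le q_\alpha$ for some $\Delta$-series $\alpha$. Hence
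\[q_j<q<q_k\]
for two consecutive main nodes $(j),(k)$ on the path from the root to the centre of $\alpha$. Choose a series $\chi$ of a test curve at $(k)$ with $v(\chi-\alpha)=q_k$. Then $v(\phi-\chi)=q$.

\begin{lemma}\label{lem:string}
Every series $\psi$ with $q_j<v(\psi-\chi)<q_k$ is free and carries a bad pair of inner contact $v(\psi-\chi)$.
\end{lemma}

\begin{proof}
By (D3), no $\Delta$-series $\beta$ has $q_j<v(\chi-\beta)<q_k$. So for large $R$ we have $|y-\beta|\ge\frac12|y-\chi|$ for all $\beta$ on the annulus
\[\mathcal A_s=\{r_-\le|y-\chi|\le r_+\},\qquad r_-=R|x|^{q_k},\quad r_+=R^{-1}|x|^{q_j}.\]
In particular a series $\psi$ with values in $\mathcal A_s$ has $v(\psi-\beta)\le\min(v(\psi-\chi),v(\chi-\beta))$. It is free by \eqref{eq:free}.

Continue $a(s)$ and $b(s)$ analytically in $y$, starting at $y=\phi(s)$. On a cyclic cover of $\mathcal A_s$ of fixed degree $d$ we obtain single-valued, everywhere distinct lifts $\tilde a(y),\tilde b(y)$. Since $a\sim_qb$, they lie in one component over the disc of centre $\chi$ and radius $r_+$. As $\mathcal A_s$ misses $\Delta$, they also lie in one component over the concentric disc of radius $|y-\chi|$. By Lemma \ref{lem:disc},
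\[g(y)=\frac{\tilde a(y)-\tilde b(y)}{y-\chi}\]
is bounded, uniformly in $s$. Expand $g$ in powers of $(y-\chi)^{1/d}$, with constant term $g_0(s)$. Cauchy's inequalities on the two boundary circles give
\[\norm{g-g_0}=O\Bigl(\sum_{m\ge1}\bigl((r/r_+)^{m/d}+(r_-/r)^{m/d}\bigr)\Bigr),\qquad r=|y-\chi|.\]
This tends to $0$ where $r\asymp|x|^{q'}$ with $q_j<q'<q_k$. The pair is bad, so $g\to0$ at the starting point. Hence $g_0\to0$, and $g\to0$ on all those circles.

Take $q'=v(\psi-\chi)$. As $\psi$ has finitely many lifts, two fixed distinct ones $a',b'$ occur as $\tilde a(\psi),\tilde b(\psi)$ for a sequence $s\to0$. They satisfy $a'\sim_{q'}b'$ and $v(a'-b')>q'$. Finally $\iota(a',b')\le q'$, because $v(\psi-\beta)\le q'$ for all $\beta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of the ``only if'' direction]
Suppose that $X$ is LNE. Conditions $(2^*)$ and $(3^*)$ are immediate. Suppose that $(1^*)$ fails for a test curve $\gamma$ at $(j)$, with series $\phi$. Then there are a principal lift $a$ and a conjugation $\sigma$ with $\sigma\phi=\phi$ and $\sigma a\ne a$.

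We claim that $v(a-\sigma a)\ge q_j$. This is trivial at the root. Elsewhere, Lemmas \ref{lem:principal} and \ref{lem:sim} give an arc $\pi$ in $\Pi$ with $v(a-\pi)\ge q_j$. Both $\ell\pi$ and $\ell\sigma\pi$ then agree with $\phi$ below order $q_j$. By (G2), $v(\pi-\sigma\pi)\ge q_j$, and the claim follows.

Since $\sigma$ fixes $\phi$, it fixes $x^{1/\mult\gamma}$, hence $x^{q_j}$ by (D2). So $a-\sigma a$ has no term in $x^{q_j}$, and $v(a-\sigma a)>q_j$. But $\iota(a,\sigma a)\le q_j$ by (D3). Thus $a,\sigma a$ is a bad pair, a contradiction.
\end{proof}

\begin{proof}[Proof of the ``if'' direction]
Assume the three conditions. If $X$ is not LNE, Proposition \ref{prop:bad} gives a bad pair.

Suppose that it sits at a main node $(j)$, and apply Lemma \ref{lem:vertex}. If $c$ is a smooth point of $C$, we obtain a bad pair of inner contact $q_j$ over a nodal test curve, against Lemma \ref{lem:test}. Otherwise $c$ is an exit point, and we obtain a bad pair over its exit curve, against $(3^*)$.

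Suppose that it sits at no main node, and let $(j),(k),\chi$ be as in Section \ref{sec:move}. Let $(j')$ follow $(j)$ on the path to $(k)$. By (D1) at $(j)$ and at $(j')$, the exit curve through $C_j\cap C_{j'}$ has a series $\psi$ with $q_j<v(\psi-\chi)<q_{j'}\le q_k$. By Lemma \ref{lem:string} it carries a bad pair, against $(3^*)$.
\end{proof}

Separation nodes have played no role so far. They are needed only for the last assertion.

\begin{proof}[Proof that $(3^*)$ can be omitted for $n=3$]
Assume $(1^*)$ and $(2^*)$, and let $z$ be the third coordinate. Distinct points of a fibre of $\ell$ now differ by a nonzero \emph{number}, so Hurwitz's theorem applies to such differences. We show that there is no bad pair.

\emph{Step 1: no bad pair sits at a node.} Suppose that $a,b$, over $\phi$, sits at a node $(j)$. For small $\epsilon$, the disc $|y-\phi|\le\epsilon|x|^{q_j}$ contains only the $\Delta$-series with $v(\phi-\alpha)>q_j$. So $a$ and $b$ lie over it in different components $A_s$ and $B_s$. These have diameter $O(|x|^{q_j})$ by Lemma \ref{lem:disc}. For $|c|<\epsilon$ put
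\[P_s(c)=\prod\frac{z(p)-z(p')}{x^{q_j}},\]
over the points $p\in A_s$, $p'\in B_s$ above $(x,\phi+cx^{q_j})$, counted with multiplicity. These holomorphic functions are uniformly bounded and have no zeros, and $P_s(0)\to0$. By Montel's and Hurwitz's theorems, $P_s(c)\to0$ for all $c$.

For general $c$, the centre of $\phi+cx^{q_j}$ is a smooth point of $C$ on $C_j\smallsetminus\Delta^*$. Some factor of $P_s(c)$ tends to $0$, so this series carries a bad pair sitting at $(j)$. This contradicts Lemmas \ref{lem:vertex} and \ref{lem:test}.

\emph{Step 2: the remaining pairs.} We use the notation of Lemma \ref{lem:string} and its proof. If $(j)$ and $(k)$ are both $\Delta$-nodes, that lemma gives a bad pair sitting at the separation node between them, against Step 1. So one of them is not a $\Delta$-node. Let $S$ be the union of its curve and of the curves strictly between $(j)$ and $(k)$. Then $S$ misses $\Delta^*$.

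Put $u=z(\tilde a)-z(\tilde b)$. It has no zeros, and $u=O(|y-\chi|)$. Since $g\to0$, Cauchy's inequality gives $du/dy\to0$ on the circle $|y-\chi|=|x|^q$. This circle cuts $\mathcal A_s$ in two. By (D1), for large $R$ the half on the side of the chosen node accumulates in $Z$ only on $S$. The slope $\partial z/\partial y$ of the tangent plane is holomorphic near the compact curve $f^{-1}(S)$, by Lemma \ref{lem:gauss}. So it takes finitely many values on that curve. As $du/dy$ is a difference of two slopes, connectedness gives $du/dy\to0$ uniformly on that whole half.

If the chosen node is $(j)$, integration gives $u=o(|x|^{q_j})$ on the circle $|y-\chi|=r_+/2$.

If it is $(k)$, then $u$ varies by $o(|x|^{q_k})$ over the inner boundary circle. At its point $y=\chi+Rx^{q_k}$ the two lifts have inner contact $q_k$, so $|u|\asymp|x|^{q_k}$ by Step 1. Thus $u$ has winding number $0$, and the mean of $\log|u|$ is the same on all circles. The minimum of $|u/x^{q_j}|$ on $|y-\chi|=r_+/2$ therefore tends to $0$. Hurwitz's theorem, in the variable $(y-\chi)/x^{q_j}$, again gives $u=o(|x|^{q_j})$ on that circle.

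In both cases $\chi+(2R)^{-1}x^{q_j}$ carries a bad pair sitting at $(j)$, against Step 1.
\end{proof}

\begin{remark}\label{rk:last}
We indicate why the literal reading in Remark \ref{rk:literal} should be avoided; nothing above depends on this. For $y^4+z^4+x^3yz+x^7=0$, computing as in Section \ref{sec:example} gives nodes of rates $1$, $3/2$, $5/3$ and $2$. At the last two, the principal lifts are the two lying near $yz=0$, respectively $yz+x^4=0$. Conditions $(1^*)$ and $(2^*)$ hold, so the surface is LNE. But a smooth test curve of rate $2$ also has a cusp above it. This cusp is a curvette of the $\mathcal P$-node of rate $3/2$ on the smaller resolution, and counting it as principal would violate $(1^*)$.
\end{remark}

\end{document}
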